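\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\deq}{=_{\rm d}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{{\bf 1}_{\{#1\}}}

\begin{document}

\begin{center}
{\Large\bf The Stability Region of the\\[1ex]
High-Order Multiplicative Lindley Recursion}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
We determine when the branching recursion $W\deq[\sup_{i\le N}(V_iW_i+Y_i)]^+$, with
$V_i\ge0$, has a solution. It has one whenever $\EE\sum_iV_i^s\le1$ and
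$\EE\sup_i(Y_i^+)^s<\infty$ for some $s>0$. If $N$ is bounded and the $Y_i$ are positive,
this condition is also necessary, whatever the joint law of the coefficients. For
unbounded $N$ and signed $Y_i$ we prove the converse under a logarithmic moment
condition, apart from two explicit degenerate cases. We then describe all solutions, and
find the exact tail of the smallest one when $\EE\sum_iV_i^s$ only touches the
value~$1$. Under these conditions, the results answer Open Problem~31 of Aldous and
Bandyopadhyay. They also give an exact existence criterion for the inhomogeneous
smoothing equation.

\medskip\noindent
{\bf AMS Subject Classification.} Primary: 60J80, 60H25; Secondary: 60K25.
\end{abstract}

\section{Introduction}
The subject of this paper is the distributional equation
\begin{equation}\label{main}
W\deq\Big[\sup_{i\le N}\,(V_iW_i+Y_i)\Big]^+,
\end{equation}
in which $[x]^+=\max\{x,0\}$ and $W_1,W_2,\dots$ are i.i.d.\ copies of $W$, independent
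of the random vector $\omega=(N,V_1,Y_1,V_2,Y_2,\dots)$. Its solutions are the
stationary distributions of the recursion obtained by iterating the right-hand side. We
call the model \emph{stable} if a finite solution exists.

For $N=1$ this is the multiplicative Lindley recursion of Whitt \cite{Wh} and of Boxma,
L\"opker, Mandjes and Palmowski \cite{BLMP}. With integrable coefficients it is stable as
soon as $\EE\log|V_1|<0$. Its unreflected counterpart has a complete stability theory,
due to Goldie and Maller \cite{GM}. Recursions of higher order and tail asymptotics are
both proposed as research directions in \cite{BLMP}. Exponential-type tails for a
high-order model with multipliers in $(0,1)$ have since been studied in \cite{HO}.

Two special cases of \eqref{main} have a history of their own. The choice $V_i\equiv1$
gives the high-order Lindley equation \cite{Bi,KKS}, which describes large queueing
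networks with synchronization \cite{OR}. The choice $Y_i\equiv Q\ge0$ gives
\begin{equation}\label{tree}
W\deq Q+\sup_{i\le N}V_iW_i,
\end{equation}
the equation of \emph{discounted tree sums}. Existence and uniqueness for \eqref{tree}
form Open Problem~31 in the survey of Aldous and Bandyopadhyay \cite{AB}.

Contraction and moment arguments produce a solution of \eqref{tree} if
$\EE\sum V_i^s<1$ and $\EE Q^s<\infty$ for some $s>0$; see \cite{AB,JO}. The closest
earlier work is the partial solution of the open problem by A\"id\'ekon, Hu and Shi
\cite{AHS}. Under regularity assumptions on the multipliers, they locate the threshold in
terms of the tail exponent $\lim_x-\log\PP(Q>x)/\log x$. They also cover the case in
which $\EE\sum V_i^s$ touches $1$ without crossing it. A tail exponent cannot decide
stability at the threshold itself. A similar gap separates the known necessary and
sufficient conditions for the smoothing equation $R\deq Q+\sum V_iR_i$; see \cite{AM,BuK}.

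Our main contribution is to identify the stability region. It is given by
\begin{equation}\tag{S}\label{S}
\EE\sum_{i\le N}V_i^s\le1\quad\text{and}\quad\EE\sup_{i\le N}\,(Y_i^+)^s<\infty
\qquad\text{for some }s>0.
\end{equation}
In a model that branches, \eqref{S} is sufficient with no further assumption. It is
necessary for every model of bounded order with positive $Y_i$, and much more generally
(Theorems~\ref{T:main} and~\ref{T:AB}). We also put the solutions of \eqref{main} in
bijection with those of the homogeneous equation, which are known, and we compute the
critical tail.

The proofs use the many-to-one formula and the random walk conditioned to stay positive
\cite{BiK}, and a truncated second moment of the kind used in \cite{Ai}. The idea of
bounding polynomially how often a line of descent can visit a given scale comes from
\cite{AHS}. We count the terms of the sum rather than the positions of the line, and we
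do so by a Fourier estimate that holds for every random walk (Lemma~\ref{L:fourier}).
This is what removes the regularity and independence assumptions.

Section~\ref{s:model} states the main theorem and collects the tools. Sufficiency is
proved in Section~\ref{s:suff} and necessity in Section~\ref{s:nec}.
Section~\ref{s:cases} treats three special cases. Section~\ref{s:all} concerns the set of
solutions and the tail, and Section~\ref{s:disc} lists what remains open.

\section{Model description and preliminaries}\label{s:model}
The order $N$ takes values in $\{1,2,\dots,\infty\}$, the $Y_i$ are real, and $V_i\ge0$.
Negative multipliers are admitted in Theorem~\ref{T:signed}. The components of $\omega$
may be dependent. We write $y^-=\max\{-y,0\}$, and $c,C$ denote positive constants that
depend only on the law of $\omega$. Put
\[
Q=\sup_{i\le N}Y_i^+,\qquad m(s)=\EE\sum_{i:V_i>0}V_i^s,\qquad
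\al=\inf\{s>0:m(s)\le1\},
\]
with $\inf\emptyset=\infty$. Unless stated otherwise we assume that the model branches:
\[
m(0)>1 .
\]
By Fatou's lemma $\al>0$, and $m(\al)\le1$ if $\al<\infty$. Hence \eqref{S} means that
$\al<\infty$ and $\EE Q^\al<\infty$. A \emph{trap} is a number $a\ge0$ such that
$V_ia+Y_i\le a$ a.s.\ for all $i\le N$. For the converse we use two conditions:
\begin{itemize}
\item[(A)] $\PP(\sup_iV_i>1)>0$ or $\al<\infty$;
\item[(B)] if $\al<\infty$, there is a $\theta\in(0,\al)$ with $m(\theta)<\infty$ and
\[
\EE\sum_{i:V_i>0}V_i^\al\log^2\Lambda_i<\infty,\qquad
\Lambda_i:=\sum_{j\le N}(V_j/V_i)^\theta+Y_i^-/V_i .
\]
\end{itemize}

\begin{theorem}\label{T:main}
{\em(i)} If \eqref{S} holds, then the model is stable.

\noindent{\em(ii)} Under {\em(A)} and {\em(B)}, the model is stable if and only if
\eqref{S} holds or there is a trap.
\end{theorem}

\begin{remark}\label{R:cond}
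Let $\EE N<\infty$. Then (A) can fail only if all $V_i\le1$ and
$\EE\#\{i:V_i=1\}\ge1$, which is the regime of the classical equation of \cite{KKS}.
Condition (B) follows from
\[
\EE\sum_iV_i^\al\log^2(N+Y_i^-)<\infty,
\]
so it is automatic for bounded $N$ and $Y_i\ge0$. Indeed, $m(\theta)\le\EE N+1$, and with
$A=\sum_jV_j^\al$ we have
\[
\Lambda_i\le3\,(N+Y_i^-)\max\{1,A/(NV_i^\al)\}\max\{1,1/V_i\}.
\]
Since $(\log^+r)^2\le Cr$, the last two factors contribute at most $C\,\EE A$ and
$C\,\EE N$.
\end{remark}

Attach an independent copy $\omega_u$ of $\omega$ to every finite word $u$ of positive
integers. The children of $u$ are the words $ui$ with $i\le N_u$, and a \emph{vertex} is
the root $\varnothing$ or one of its descendants. The \emph{line} of $u$ is the set
$\{v:v\le u\}$ formed by $u$ and its ancestors. Let $(V_{ui},Y_{ui})$ be the $i$-th pair
in $\omega_u$, and let $Q_u$ be the value of $Q$ at $\omega_u$. Put $\Pi(\varnothing)=1$,
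$D(\varnothing)=0$ and
\[
\Pi(ui)=\Pi(u)V_{ui},\qquad D(ui)=D(u)+\Pi(u)Y_{ui}.
\]
The $n$-th iterate of the recursion started at $0$ is $\sup_{|u|\le n}D(u)$. By
monotonicity,
\[
W^*=\sup_uD(u)
\]
is the stochastically smallest solution with values in $[0,\infty]$. Stability thus
means that $W^*<\infty$ a.s. A trap $a$ gives $W^*\le a$. Conversely, if $W^*$ is
bounded, then its essential supremum is a trap, because $W_i$ is independent of $\omega$.

Suppose now that $m(\al)=1$. A \emph{step} is a pair $(\omega,I)$ with the law
\[
\hE g(\omega,I)=\EE\sum_iV_i^\al g(\omega,i),
\]
and its size is $\Delta=-\al\log V_I$. We have $\hP(\Delta=0)<1$, since otherwise
$m(0)=m(\al)=1$. Under $\hP_z$ the steps are i.i.d.\ and
$S_n=z+\Delta_1+\dots+\Delta_n$. A vertex $u=i_1\dots i_n$ determines the steps
$(\omega_\varnothing,i_1),(\omega_{i_1},i_2),\dots$ and the position
$S(u)=z-\al\log\Pi(u)$. Vertices with $\Pi(u)=0$ are left out of all sums. Induction on
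$n$ gives the many-to-one formula
\begin{equation}\label{m21}
\EE\sum_{|u|=n}\e^{-S(u)}g(\text{steps of }u)=\e^{-z}\,\hE_z\,g(\text{first $n$ steps}),
\qquad g\ge0 .
\end{equation}

Let $\tau=\inf\{n:S_n<0\}$ and $G(y,\cdot)=\sum_{n\ge0}\hP_y(S_n\in\cdot\,,n<\tau)$. For
$y\ge0$, let $h(y)$ be the expected number of strict descending ladder heights in
$[-y,0]$ of the walk started at $0$, the starting point included. Put $h(y)=0$ for $y<0$.
The next lemma is standard fluctuation theory.

\begin{lemma}\label{L:rw}
Let $x,y\ge0$, $a\in\mathbb R$ and $w\ge1$.
\begin{itemize}
\item[\em(a)] $h$ is non-decreasing, $h(0)=1$ and $h(x+y)\le h(x)+h(y)$. In particular
$h(y)\le C(1+y)$.
\item[\em(b)] $\hE h(y+\Delta)\le h(y)$, with equality unless $S_n\to-\infty$.
\item[\em(c)] $G(y,[a,a+w))\le Cw\min\{h(y),h(a+w)\}$.
\item[\em(d)] If $\hE(\Delta^+)^2<\infty$ and $\hE\Delta\ge0$, then there is an $l$ such
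that $G(0,[y,y+l))\ge\frac12$ for all $y\ge0$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) holds for renewal functions in general. Let $\tau^+=\inf\{n\ge1:S_n\ge0\}$. By
duality \cite[Ch.~XII.2]{Fe}, $h(y)=\hE_0\sum_{n<\tau^+}\ind{S_n\ge-y}$. Adding one step
gives $\hE h(y+\Delta)=h(y)-1+\hP_0(\tau^+<\infty)$, which is (b).

Again by duality, $G(0,\cdot)$ is the renewal measure of the weak ascending ladder
heights. It therefore gives mass at most $Cw$ to intervals of length $w$. Cutting the
path from $y$ at its strict descending ladder epochs yields the bound $Cwh(y)$.
Restarting the walk at its first visit to $[a,a+w)$ then yields the other bound in (c).

In (d) we have $\tau^+<\infty$ a.s.\ and $\hP_0(S_{\tau^+}>r)\le\hE h(\Delta-r)$ for
$r>0$. So the ladder height has finite mean, and the overshoots are tight.
\end{proof}

The last lemma of this section is the basis of the sufficiency proof. It says that a
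walk cannot spend much time just above a level without spending time just below it.

\begin{lemma}\label{L:fourier}
There are constants $\delta$ and $C$, depending only on the law of $\Delta$, with the
following property. Let $\kappa$ be a stopping time for the steps, and let
$\Gamma=\hE_y\sum_{n<\kappa}\ind{S_n\in\,\cdot\,}$. Then for all $a\in\mathbb R$ and
$w\ge1$,
\[
\Gamma([a,a+w))\le Cw\,\Gamma([a-\delta,a))+Cw^3p,
\]
where $p$ is the probability that the walk visits $[a,a+w)$ before time $\kappa$.
\end{lemma}
\begin{proof}
By monotone convergence we may take $\kappa$ bounded. Let $\sigma$ be the time of the
first visit to $[a,a+w)$, and let $\mu=\hE_y\sum_{\sigma\le n<\kappa}\ind{S_n\in\,\cdot\,}$.
Then $\mu$ is finite, $\mu\le\Gamma$, and $\mu=\Gamma$ on $[a,a+w)$. Telescoping gives
\[
\big(\hE\e^{{\rm i}t\Delta}-1\big)\int\e^{{\rm i}tx}\mu(\dd x)
=\hE_y\big[\e^{{\rm i}tS_\kappa}-\e^{{\rm i}tS_\sigma};\,\sigma<\kappa\big].
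\]
As $\hP(\Delta=0)<1$, there is a $t_0\in(0,1)$ with $\hE(1-\cos t\Delta)\ge ct^2$ for
$|t|\le t_0$. For these $t$, the Fourier transform of $\mu$ has modulus at most $Cp/t^2$.

Fix a Schwartz function $\varphi\ge0$ with $\varphi\ge1$ on $[0,1]$ whose Fourier
transform is supported in $[-t_0,t_0]$. A multiple of the squared transform of a narrow
even bump function will do. Then $f(r)=\int\varphi(x-r)\mu(\dd x)$ is non-negative, and
Fourier inversion gives $|f''|\le Cp$. Hence, for real $b$ and integer $j$,
\begin{equation}\label{second}
\mu([b+j,b+j+1))\le f(b+j)+f(b-j)\le2f(b)+Cpj^2 .
\end{equation}
Choose an even integer $\delta$ with $\sum_{|j|\ge\delta/2}\sup_{[j,j+1]}\varphi\le1/4$,
and take $b=a-\delta/2$. In the integral defining $f(b)$, apply \eqref{second} to the
unit intervals outside $[a-\delta,a)$. This gives
\[
f(b)\le C\mu([a-\delta,a))+\tfrac12f(b)+Cp .
\]
Solve for $f(b)$, insert the result in \eqref{second}, and sum over
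$\delta/2\le j\le\delta/2+w$.
\end{proof}

\section{Sufficiency: sums along lines}\label{s:suff}
In this section $Q$ may be any non-negative random variable that is defined jointly with
$\omega$; we regard it as a component of $\omega$. Put
\[
X=\sup_u\sum_{v\le u}\Pi(v)Q_v,\qquad\rho_n=\sup_{|u|=n}\Pi(u)X_u,
\]
where $X_u$ is the copy of $X$ built from the subtree at $u$. For $Q=\sup_iY_i^+$ we have
$W^*\le X$. The following result therefore proves Theorem~\ref{T:main}(i).

\begin{theorem}\label{T:sum}
If $\al<\infty$ and $\EE Q^\al<\infty$, then $X<\infty$ and $\rho_n\to0$ a.s. Moreover,
$\PP(X>x)=o(x^{-\al}\log x)$ as $x\to\infty$.
\end{theorem}
\begin{proof}
We only use $m(\al)\le1<m(0)$. Giving every vertex an extra child with a constant
multiplier increases $X$ and $\rho_n$, so we may assume $m(\al)=1$. Fix $z\ge0$ and put
$\la(u)=\al\log Q_u$. For an integer $w\ge0$, call $u$ \emph{$w$-large} if
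$\la(u)>S(u)-w$, that is, if
\[
(\Pi(u)Q_u)^\al>\e^{z-w}.
\]
We shall show that, with high probability, no line carries more than $w^6$ such vertices.

\medskip\noindent{\em Step 1: a first moment.}
Place the root at $y\ge0$. Since $Q_u$ is independent of the steps of $u$, \eqref{m21}
shows that the expected number of $w$-large vertices whose line stays in $[0,\infty)$ is
\begin{equation}\label{first}
\e^{-y}\int\e^x\,\PP(Q^\al>\e^{x-w})\,G(y,\dd x)\le C\e^{w-y}h(y).
\end{equation}
The inequality follows from Lemma~\ref{L:rw}(c) and $\EE Q^\al<\infty$. For fixed $w$ the
left-hand side is $o(y\e^{-y})$ as $y\to\infty$. This follows by dominated convergence,
because $G(y,[j,j+1))$ is bounded in $y$ for each $j$.

Let $\Omega_z$ be the event that $S(u)\ge0$ and $\la(u)\le S(u)$ for all $u$. The maximal
inequality for the martingale $\sum_{|u|=n}\Pi(u)^\al$ gives
$\PP(\inf_uS(u)<0)\le\e^{-z}$. Together with the case $w=0$ above, this yields
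\begin{equation}\label{omega}
\PP(\Omega_z^c)=o(z\e^{-z}).
\end{equation}

\noindent{\em Step 2: large steps of the walk.}
Let $\la_n$ be the value of $\al\log Q$ in the $n$-th step. Put
\[
\kappa=\inf\{n\ge1:S_n<0\text{ or }\la_n>S_{n-1}\},
\]
and let $\Gamma_y\le G(y,\cdot)$ be the occupation measure before $\kappa$ under $\hP_y$.
Fix $w\ge1$, and let $\sigma_1<\sigma_2<\dots$ be the times $1\le n<\kappa$ at which
$\la_n>S_{n-1}-w$. Define
\[
a_j(y)=\hE_y[h(S_{\sigma_j});\,\sigma_j<\infty].
\]
We claim that for all $y\ge0$,
\begin{equation}\label{key}
\sum_{j\ge1}a_j(y)=\hE\int_{[\la,\la+w)}h(x+\Delta)\,\Gamma_y(\dd x)\le C_1w^4h(y),
\end{equation}
where $(\Delta,\la)$ belongs to a generic step. The equality holds by the Markov property.

By Lemma~\ref{L:rw}(b), $h(S_n)\ind{n<\kappa}$ is a supermartingale. Between times $n$
and $n+1$ its mean drops by at least $\hE_y[h(S_{n+1});\,n<\kappa,\ \la_{n+1}>S_n]$.
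Summing over $n$ gives
\begin{equation}\label{budget}
\hE\int_{(-\infty,\la)}h(x+\Delta)\,\Gamma_y(\dd x)\le h(y).
\end{equation}

Now fix a value of $(\Delta,\la)$ with $\la>-\infty$. If $\la+\Delta<\delta$, the integral
in \eqref{key} is at most $h(w+\delta)\,G(y,[\la,\la+w))\le Cw^2h(y)$. If
$\la+\Delta\ge\delta$, then Lemma~\ref{L:rw}(a) gives the two bounds
\[
h(\la+\Delta+w)\le Cw\,h(\la+\Delta-\delta),\qquad
h(\la+\Delta+w)\le Cw\,h(\la^+)h(\Delta^+).
\]
By the supermartingale property, the walk visits $[\la,\la+w)$ before $\kappa$ with
probability at most $h(y)/h(\la^+)$. Apply Lemma~\ref{L:fourier} with $a=\la$, and use
the two bounds for its two terms. In both cases we obtain
\[
\int_{[\la,\la+w)}h(x+\Delta)\,\Gamma_y(\dd x)
\le Cw^2\int_{[\la-\delta,\la)}h(x+\Delta)\,\Gamma_y(\dd x)+Cw^4h(y)h(\Delta^+).
\]
Take expectations and use \eqref{budget} and $\hE h(\Delta^+)\le1+\hE h(\Delta)\le2$.
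This proves \eqref{key}.

By optional stopping, $h(y)\ge a_1(y)\ge a_2(y)\ge\dots$. So \eqref{key} gives
$a_j(y)\le h(y)/2$ for $j=\lceil2C_1w^4\rceil$ and all $y\ge0$. The strong Markov property
then gives $a_{rj}(y)\le2^{-r}h(y)$, and hence
\begin{equation}\label{decay}
a_{w^6}(y)\le2^{1-cw^2}h(y).
\end{equation}

\noindent{\em Step 3: back to the tree.}
For $w\ge1$, let $E_{z,w}$ be the event that $\Omega_z$ occurs and some line contains
more than $w^6$ vertices that are $w$-large. On such a line, consider the successor $v$
of the $w^6$-th of them. The steps of $v$ satisfy $\sigma_{w^6}=|v|$. The subtree at $v$
is independent of these steps, and it contains a $w$-large vertex that is reached within
$[0,\infty)$. By \eqref{first}, \eqref{m21} and \eqref{decay},
\[
\PP(E_{z,w})\le C\e^{w-z}a_{w^6}(z)\le C\e^w2^{-cw^2}\e^{-z}h(z).
\]
This is summable in $w$. For each fixed $w$, Step 1 also gives
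$\PP(E_{z,w})=o(z\e^{-z})$. By dominated convergence and \eqref{omega}, the event
$\Omega_z'=\Omega_z\setminus\bigcup_{w\ge1}E_{z,w}$ has probability $1-o(z\e^{-z})$.

On $\Omega_z'$, the terms with $(\Pi(v)Q_v)^\al\in(\e^{z-w},\e^{z-w+1}]$ contribute at most
$b_w=w^6\e^{(z-w+1)/\al}$ to the sum along any line. Thus
$X\le\sum_{w\ge1}b_w\le C\e^{z/\al}$ on $\Omega_z'$, which gives the finiteness of $X$ and
the tail bound.

Finally, \eqref{first} shows that on $\Omega_z$ there are a.s.\ only finitely many
$w_0$-large vertices, for every $w_0$. Hence $\limsup_n\rho_n\le\sum_{w>w_0}b_w$ a.s.\ on
$\Omega_z'$. Let $w_0\to\infty$ and then $z\to\infty$.
\end{proof}

\begin{remark}
The stability discussion in \cite{BLMP} uses the theorem of Diaconis and Freedman
\cite{DF} on random Lipschitz maps. Theorem~\ref{T:sum} yields a branching version of it.
Let $(\mathcal X,d)$ be a complete separable metric space, let $N<\infty$, and let
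$g:\mathcal X^N\to\mathcal X$ be a random map with
\[
d(g(x),g(x'))\le\max_iV_i\,d(x_i,x_i').
\]
Fix $o\in\mathcal X$ and put $Q=d(g(o,\dots,o),o)$. Let $\xi_n$ be the value at the root
when $o$ is placed at all vertices of generation $n$. Induction gives $d(\xi_k,o)\le X$,
and hence $d(\xi_{n+k},\xi_n)\le\rho_n$. So if $m(s)\le1$ and $\EE Q^s<\infty$ for some
$s>0$, then $\xi_n$ converges a.s.\ to a solution of $\xi\deq g(\xi^{(1)},\dots,\xi^{(N)})$.
\end{remark}

\section{Necessity: counting vertices}\label{s:nec}
In this section $z=0$, so that $S(u)=-\al\log\Pi(u)$.

\begin{lemma}\label{L:count}
Suppose that $\al<\infty$ and that {\em(B)} holds. There are constants $K$ and $c_0>0$
such that every non-increasing $g:[0,\infty)\to[0,1]$ with
$\int_0^\infty\e^yg(y)\,\dd y=\infty$ satisfies
\[
\PP\Big(\sum_{u:\,S(u)\ge0,\ D(u)\ge-K}g(S(u))=\infty\Big)\ge c_0 .
\]
\end{lemma}
\begin{proof}
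The function $m$ is continuous on $[\theta,\al]$, so $m(\al)=1$. For small $r>0$ we have
$\hE\e^{r\Delta}=m(\al-\al r)\in(1,\infty)$. Hence $\hE(\Delta^+)^2<\infty$ and
$\hE\Delta\ge0$. By Lemma~\ref{L:rw}(b) there is a law $\PP^\uparrow_y$ that has density
$h(S_n)\ind{n<\tau}/h(y)$ with respect to $\hP_y$ on the first $n$ steps, for every $n$.

Let $\Lambda^{(n)}$ be the value of $\Lambda_I$ in the $n$-th step. For every $\eps>0$,
Lemma~\ref{L:rw} and (B) give $\EE_0^\uparrow\sum_n\e^{-\eps S_n}<\infty$ and
\begin{align*}
\sum_{n\ge1}\PP_0^\uparrow(\log\Lambda^{(n)}>\eps S_n)
&=\hE\int h(y+\Delta)\ind{0\le y+\Delta<\eps^{-1}\log\Lambda_I}\,G(0,\dd y)\\
&\le C\,\hE(1+\eps^{-1}\log\Lambda_I)^2<\infty .
\end{align*}
Put $\gamma=\min\{\theta,1\}$. Taking $\eps=\gamma/(2\al)$, we see that
$\Sigma=\sum_{n\ge1}\Lambda^{(n)}\e^{-\gamma S_n/\al}$ is finite $\PP_0^\uparrow$-a.s.

For a vertex $v\ne\varnothing$, let $\Lambda(v)$ be the value of $\Lambda_I$ in its last
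step. Call $u$ \emph{good} if $S\ge0$ on its line and
$\sum_{\varnothing<v\le u}\Lambda(v)\Pi(v)^\gamma\le K$. Let $\mathcal B(u)$ be the set of
siblings of the vertices on the line of $u$. Since $\Pi\le1$ on the line of a good
vertex, the definition of $\Lambda_i$ gives
\begin{equation}\label{good}
D(u)\ge-K\quad\text{and}\quad\sum_{b\in\mathcal B(u)}\Pi(b)^\theta\le K
\qquad\text{for good }u.
\end{equation}

Let $g_R=g{\bf 1}_{[0,R]}$ and $I_R=\int_0^R\e^yg(y)\,\dd y$. By Lemma~\ref{L:rw}(c),(d)
and the monotonicity of $g$, for all large $R$ and all $y\ge0$,
\begin{equation}\label{green}
\int\e^xg_R(x)\,G(y,\dd x)\le CI_Rh(y),\qquad\int\e^xg_R(x)\,G(0,\dd x)\ge cI_R,
\end{equation}
with constants that do not depend on $g$. Thus $J=\sum_n\e^{S_n}g_R(S_n)/h(S_n)$ satisfies
$\EE_0^\uparrow J\ge cI_R$ and $\sup_y\EE_y^\uparrow J\le CI_R$. The Markov property gives
$\EE_0^\uparrow J^2\le2(CI_R)^2$. Put $T=\sum_{u\text{ good}}g_R(S(u))$. By \eqref{m21}
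and the Cauchy--Schwarz inequality,
\[
\EE T\ge\EE_0^\uparrow[J;\,\Sigma\le K]
\ge cI_R-\sqrt2\,CI_R\,\PP_0^\uparrow(\Sigma>K)^{1/2}\ge cI_R/2,
\]
provided that $K$ is large. We fix such a $K$; it does not depend on $g$ or $R$.

For the second moment, let $T_b$ be the sum of $g_R(S(v))$ over the $v\ge b$ for which
$S\ge0$ on the path from $b$ to $v$. Separating comparable from incomparable pairs of
vertices, we get
\[
T^2\le\sum_{u\text{ good}}g_R(S(u))\Big(2T_u+\sum_{b\in\mathcal B(u)}T_b\Big).
\]
Condition on the steps of $u$. They determine whether $u$ is good, as well as the
positions of $u$ and of all $b\in\mathcal B(u)$. They are independent of the subtrees at
these vertices. By \eqref{m21} and \eqref{green}, the conditional mean of $T_b$ is at
most $CI_R\e^{-S(b)}h(S(b))\le CI_R\Pi(b)^\theta$, and the same holds for $T_u$. Now
\eqref{good} gives $\EE T^2\le CI_R(2+K)\,\EE T$.

The Paley--Zygmund inequality yields $\PP(T\ge cI_R/4)\ge c_0$, with $c_0$ independent of
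$g$ and $R$. Since $I_R\to\infty$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}(ii)]
We have seen that \eqref{S} and a trap each imply stability. Conversely, suppose that
$W^*<\infty$ a.s., and put $t(x)=\PP(W^*>x)$.

\medskip\noindent{\em Case i: $\al<\infty$.}
Assume that $\EE Q^\al=\infty$. For every $x>0$, Lemma~\ref{L:count} applies to
$g(y)=\PP(Q>x\e^{y/\al})$. Enumerate the words so that each comes after its parent, and
reveal the $\omega_u$ in this order. Then $S(u)$ and $D(u)$ are known before $\omega_u$,
and $g(S(u))$ is the conditional probability that $\Pi(u)Q_u>x$. By the conditional
Borel--Cantelli lemma, with probability at least $c_0$ some vertex has $D(u)\ge-K$ and
$\Pi(u)Q_u>x$. Hence $t(x-K)\ge c_0$ for all $x$, a contradiction. So \eqref{S} holds.

\medskip\noindent{\em Case ii: $\al=\infty$.}
By (A), $\PP(\sup_iV_i>1)>0$. Let $m_n$ be defined like $m$, using only the $i\le n$ with
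$V_i\in[1/n,n]$. For large $n$ the function $m_n$ is continuous and grows exponentially.
The compact sets $\{s\ge0:m_n(s)\le1\}$ decrease to the empty set, so one of them is
empty. For this $n$ and some $\eps>0$ we have $r:=\inf_{s\ge0}\e^{-\eps s}m_n(s)>1$. By
Cram\'er's theorem,
\[
\EE\#\{u:|u|=k,\ \Pi(u)\ge\e^{\eps k}\}\ge r^{k+o(k)}.
\]
We can therefore choose $k$ and $L$ such that the number $\nu$ of vertices
$u\in\{1,\dots,L\}^k$ with $\Pi(u)\ge2$ and $D(u)\ge-L$ has mean larger than $1$. Since
$W^*\ge D(u)+\Pi(u)W_u^*$, where $W_u^*$ is the copy of $W^*$ at $u$,
\begin{equation}\label{gw}
t(x)\ge1-\EE(1-t(x))^\nu,\qquad x\ge L .
\end{equation}
As $\EE\nu>1$, this fails for small positive values of $t(x)$. But $t(x)\to0$, so $t$
vanishes eventually. Thus $W^*$ is bounded, and there is a trap.
\end{proof}

\begin{remark}\label{R:B}
If $\hE\Delta>0$, then $h$ is bounded, and the proof works with $\log$ in place of
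$\log^2$ in (B). Some condition of this kind is needed. Take $\EE N=\mu\in(1,\infty)$,
$\EE N\log N=\infty$ and $V_i\equiv\mu^{-2}$, so that $\al=1/2$. By the Seneta--Heyde
theorem \cite{He}, the generation sizes are a.s.\ $O(c_n)$ for constants with
$c_{n+1}/c_n\to\mu$ and $c_n\mu^{-n}\to0$. Choose a sparse sequence $(n_j)$ with
$\sum_jc_{n_j}\mu^{-n_j}<\infty$. Let $Y_i\equiv Q$ be independent of $N$, equal to
$\mu^{2n_j}$ with probability $\mu^{-n_j}$, and equal to $0$ otherwise. Then
$\sum_nc_n\EE\min\{1,\mu^{-2n}Q\}<\infty$, so $\sum_u\Pi(u)Q_u<\infty$ a.s. The model is
stable although $\EE Q^\al=\infty$.
\end{remark}

\section{Three special cases}\label{s:cases}
For models of bounded order with positive increments, and in particular for the
discounted tree sums \eqref{tree}, all side conditions disappear.

\begin{theorem}\label{T:AB}
Let $N$ be bounded, and let $Y_i>0$ a.s.\ for all $i\le N$. Then the model is stable if
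and only if \eqref{S} holds.
\end{theorem}
\begin{proof}
Condition (B) holds by Remark~\ref{R:cond}. A trap forces $Q$ to be bounded and all
$V_i<1$, which implies \eqref{S}. So Theorem~\ref{T:main} settles the case in which (A)
holds.

If (A) fails, then all $V_i\le1$, \eqref{S} fails, and there is no trap. Moreover,
$\nu=\#\{i:V_i=1\}$ has mean $\lim_{s\to\infty}m(s)\ge1$. Suppose that the model is
stable, so that $0<t(x)\to0$. Inequality \eqref{gw} holds with this $\nu$, and hence
$\EE\nu=1$. Since $m(0)>1$, there is an $\eps\in(0,1)$ with
\[
\EE\#\{i:V_i=1,\ Y_i\ge\eps\}\ge\eps,\qquad\EE\#\{i:\eps\le V_i<1\}\ge\eps .
\]
Given $\omega$, the events $\{V_iW_i+Y_i>x\}$ are independent. For indices of the first
kind their probability is at least $\tilde t(x)=\min\{t(x-\eps),2t(x)\}$. For indices of
the second kind it is at least $t(x/\eps)$, and for the other $i$ with $V_i=1$ it is at
least $t(x)$. Bonferroni's inequality, applied to these lower bounds, gives
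\[
t(x)\ge t(x)+\eps\big(\tilde t(x)-t(x)\big)+\eps\,t(x/\eps)-Ct(x)^2 .
\]
For large $x$ it follows that $t(x-\eps)-t(x)\le Ct(x)^2$ and $t(x/\eps)\le Ct(x)^2$. The
first inequality gives $1/t(x)-1/t(x-\eps)\le C$, so $t(x)\ge c/x$. The second shows that
$t(x\eps^{-k})$ decays doubly exponentially in $k$. This is a contradiction.
\end{proof}

Next we turn to the setting of \cite{BLMP}, with independent coefficients and multipliers
of either sign. Here $m(0)>1$ is not assumed.

\begin{theorem}\label{T:signed}
Let $N\ge2$ be constant. Let $V_1,\dots,V_N,Y_1,\dots,Y_N$ be independent, with
$V_i\deq V$ and $Y_i\deq Y$ real-valued. Suppose that $N\PP(V=1)<1$, $\PP(Y>0)>0$ and
$\EE\log^2(1+Y^-)<\infty$. Then \eqref{main} has a solution if and only if, for some
$s\ge0$,
\[
N\,\EE[V^s;V>0]\le1\quad\text{and}\quad\EE[Y^s;Y>0]<\infty .
\]
\end{theorem}
\begin{proof}
Suppose that the condition holds. Then the model with multipliers $V_i^+$ has a solution
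$\pi$. If $N\PP(V>0)>1$ this is Theorem~\ref{T:main}(i); otherwise only finitely many
vertices have $\Pi(u)>0$. The laws on $[0,\infty)$ that are stochastically smaller than
$\pi$ form a convex, weakly compact set. The original recursion maps this set
continuously into itself, so it has a fixed point by the Schauder--Tychonoff theorem.

For the converse we may assume $N\PP(V>0)>1$. Replace each pair with $V_i\le0$ by $(0,0)$.
A solution of the original equation dominates all iterates from $0$ of the new model,
which is therefore stable. The new model satisfies (A) and (B) by Remark~\ref{R:cond}. If
it has a trap, then $Y$ is bounded above and $V<1$ a.s., so \eqref{S} holds. Otherwise
\eqref{S} holds by Theorem~\ref{T:main}(ii). By independence, \eqref{S} for the new model
gives the stated condition.
\end{proof}

\begin{example}
Let $Y$ be as in Theorem~\ref{T:signed}, and consider at order $N$ the three multiplier
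laws of \cite{BLMP}. If $V<0$, the model is always stable. If $V=a\in(0,1)$ with
probability $p>1/N$ and $V<0$ otherwise, it is stable exactly when $Y^+$ has a finite
moment of order $\log(Np)/\log(1/a)$. If $V$ is uniform on $[0,1]$, it is stable exactly
when
\[
\EE(Y^+)^{N-1}<\infty .
\]
\end{example}

The same estimates settle the inhomogeneous smoothing equation.

\begin{theorem}
Let $Y_i\equiv Q\ge0$ with $\PP(Q>0)>0$, and suppose that {\em(A)} and {\em(B)} hold. Then
$R\deq Q+\sum_{i\le N}V_iR_i$ has a finite non-negative solution if and only if $\al<1$
and $\EE Q^\al<\infty$.
\end{theorem}
\begin{proof}
The smallest solution in $[0,\infty]$ is $R^*=\sum_u\Pi(u)Q_u$. If $\al<1$ and
$\EE Q^\al<\infty$, then \eqref{first} gives
\[
\EE[R^*;\Omega_z]\le C\sum_{w\ge1}\e^{w-z}h(z)\,\e^{(z-w+1)/\al}<\infty,
\]
so $R^*<\infty$ a.s.\ by \eqref{omega}. If $\al=\infty$, then (A) rules out a trap, and
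$R^*\ge W^*$ is infinite with positive probability. In the remaining cases
Lemma~\ref{L:count} applies to $g(y)=\EE\min\{1,Q\e^{-y/\al}\}$. A series of adapted terms
in $[0,1]$ diverges a.s.\ on the event that the series of their conditional means does.
Hence $\PP(R^*=\infty)\ge c_0$.
\end{proof}

\section{All solutions, and the critical tail}\label{s:all}
Let $\mathcal T$ be the map on distributions given by the right-hand side of
\eqref{main}. Let $\mathcal T_0$ be the corresponding map for the homogeneous equation
\begin{equation}\label{hom}
H\deq\sup_{i\le N}V_iH_i,\qquad0\le H<\infty .
\end{equation}

\begin{theorem}\label{T:all}
Suppose that $\al<\infty$ and $\EE\sup_i|Y_i|^\al<\infty$. Then
$\pi\mapsto\lim_n\mathcal T^n\pi$ is a bijection from the solutions of \eqref{hom} onto
the finite solutions of \eqref{main}. Its inverse is $\pi\mapsto\lim_n\mathcal T_0^n\pi$.
\end{theorem}
\begin{proof}
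We apply Theorem~\ref{T:sum} with $Q=\sup_i|Y_i|$. Place values $x_u\ge0$ at the vertices
of generation $n$. Let $\Phi_n(x)$ and $\Phi_n^0(x)$ be the resulting values at the root
for the two recursions. Induction gives two facts:
\begin{itemize}
\item[(i)] replacing $x$ by $x'$ changes either value by at most
$\sup_{|u|=n}\Pi(u)|x_u-x_u'|$;
\item[(ii)] $\Phi_n(x)$ and $\Phi_n^0(x)$ differ by at most $X$.
\end{itemize}

Let $\pi$ solve \eqref{hom}. Kolmogorov's extension theorem provides variables $H_u$ with
law $\pi$ and $H_u=\sup_iV_{ui}H_{ui}$. The subtrees at generation $n$, including these
variables, are i.i.d.\ and independent of the earlier $\omega_v$. Apply (ii) in these
subtrees, and then (i). This gives
\[
|\Phi_{n+k}(H)-\Phi_n(H)|\le\rho_n .
\]
So $\Phi_n(H)$ converges a.s.\ to a finite $W$, and $|W-\Phi_n(H)|\le\rho_n$ for all
$n\ge0$.

Define $W_u$ in the same way in each subtree. The last bound, used at the children of the
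root, gives $|\Phi_1((W_i)_i)-\Phi_n(H)|\le\rho_n$ for $n\ge1$. Hence the law of $W$ solves
\eqref{main}. Also $|W_u-H_u|\le X_u$, so
\[
|\Phi_n^0((W_u)_{|u|=n})-H_\varnothing|\le\rho_n\to0 .
\]
Thus $\mathcal T_0^n$, applied to the law of $W$, converges to $\pi$. Facts (i) and (ii)
are symmetric in the two recursions, so the same argument applies with their roles
exchanged.
\end{proof}

\begin{remark}
Call the model \emph{non-lattice} if there is no $r>1$ such that all positive $V_i$ are
a.s.\ integer powers of $r$. Suppose that this is the case, and that $m(\theta)<\infty$
for some $\theta<\al$. Alsmeyer, Biggins and Meiners \cite{ABM} prove that the solutions
of \eqref{hom} are then exactly the laws
\[
\PP(H\le x)=\EE\exp(-aZx^{-\al}),\qquad a\ge0,
\]
where $Z$ is a fixed non-zero, non-negative solution of $Z\deq\sum_iV_i^\al Z_i$. In the
setting of Theorem~\ref{T:all}, the stationary distributions therefore form exactly a
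one-parameter family, with $W^*$ at $a=0$. This answers the uniqueness part of the problem
in \cite{AB}.
\end{remark}

When $m$ crosses the value $1$ a second time, the tail of $W^*$ is the subject of implicit
renewal theory on trees \cite{JO}. We treat the critical case, in which the two roots
merge. The argument follows the Poisson equation method of \cite{BuK,DL}. Thanks to
Theorem~\ref{T:sum}, it needs no assumption on $Q$ beyond stability.

\begin{theorem}
Let the model be non-lattice, with $N$ bounded and $Y_i\ge0$. Suppose that $m$ is finite
near $\al$, that $m'(\al)=0$, and that $0<\EE Q^\al<\infty$. Then there is a real $\beta$
such that
\[
\ell(x)=\beta+\frac2{\al\,m''(\al)}\,\EE\big[Q^\al\log\min\{Q,x\}\big]
\]
has a limit in $(0,\infty]$, and $\PP(W^*>x)\sim\ell(x)\,x^{-\al}$ as $x\to\infty$.
\end{theorem}
\begin{proof}
Write $x=\e^{z/\al}$ and $f(z)=\e^zt(x)$, where $t(x)=\PP(W^*>x)$. By
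Theorem~\ref{T:sum}, $f(z)=o(z)$ and $W^*$ has all moments of order below $\al$. The step
$\Delta$ is centred, has variance $\sigma^2=\al^2m''(\al)$, and has exponential tails. Fix
$\eta\in(0,\al)$ with $m(\al+\eta)<\infty$.

\medskip\noindent{\em Step 1: the Poisson equation.}
Put $U_0=Q$ and $U_i=V_iW_i$. Then
\[
\psi(z):=f(z)-\hE f(z+\Delta)=\e^z\PP(Q>x)+\psi_1(z),
\]
where $\psi_1(z)=\e^z\,\EE[\ind{W^*>x}-\sum_{i\ge0}\ind{U_i>x}]$. Note that $W^*$ lies
between $\max_{i\ge0}U_i$ and $U_0+\max_{i\ge1}U_i$. With $s=\al(1+\eps)$ and
$\gamma=\min\{1,\al\}/2$, integration over $x$ therefore gives
\[
\int\e^{\eps z}|\psi_1(z)|\,\dd z\le C\,\EE\sum_{i\ne j}U_i^{s-\gamma}U_j^\gamma .
\]
For small $\eps>0$ this is finite. Indeed, the $W_i$ are independent of each other and of
$\omega$, and H\"older's inequality handles the products of $Q$ and the $V_i$. Also
$|\psi_1(z)|\le C\e^z$.

Let $k(y)=\hE(\Delta-y)^+$ for $y>0$, and $k(y)=\hE(y-\Delta)^+$ for $y\le0$. Then
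$F(z)=\int k(y)f(z+y)\,\dd y$ satisfies $F''=-\psi$ in the sense of distributions, and
$F(-\infty)=0$. So $F(z)=-\int(z-y)^+\psi(y)\,\dd y$. Since $F(z)=o(z)$, we must have
$\int\psi=0$. It follows that
\[
F(z)=\int\min\{y,z\}\,\psi(y)\,\dd y=L(z)+o(1),
\]
where $L(z)=\text{const}+\al\,\EE[Q^\al\log\min\{Q,x\}]$. The function $L$ is
non-decreasing, and its slope tends to $0$.

\medskip\noindent{\em Step 2: $\liminf f>0$.}
From $t(x)\ge\EE\sum_it(x/V_i)\prod_{j\ne i}(1-t(x/V_j))$ we get
\[
f(z)\ge\hE[f(z+\Delta)(1-\chi(z))],
\]
where $\chi(z)\in[0,1]$ is a function of the step. It satisfies
$\hE\chi(z)\le\EE\sum_{i,j}V_i^\al t(x/V_j)\le C\e^{-\eta z/\al}$. Iterate this inequality
until the walk falls below a level $b$. By Lemma~\ref{L:rw}(c), the expected sum of the
$\chi$'s up to that time is at most $C\e^{-\eta b/\al}$, uniformly in $z\ge b$. Choose $b$
so that this is at most $1/4$. Since $\Delta$ is centred with finite variance, there is an
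$l$ such that the undershoot is at most $l$ with probability at least $3/4$, again
uniformly. Hence $f(z)\ge\frac12\inf_{[b-l,b]}f$ for $z\ge b$. This infimum is positive:
there is no trap, because $\PP(\sup_iV_i>1)>0$ and $\PP(Q>0)>0$. Consequently
$L(\infty)>0$, and $F(z+y)/L(z)\to1$ for every $y$.

\medskip\noindent{\em Step 3: a Tauberian argument.}
As $\e^{-z}f(z)$ is non-increasing and $k$ is positive near $0$, we have $f\le CF$. For
large $z$, the functions $y\mapsto f(z+y)/L(z)$ are thus dominated by $C(1+|y|)$. By
Helly's theorem, every sequence $z\to\infty$ has a subsequence along which they converge
to some $f_\infty$ at its continuity points. The limit is bounded, and
$\int k(y)f_\infty(\cdot+y)\,\dd y\equiv1$.

The Fourier transform of $k$ equals $(1-\hE\e^{{\rm i}r\Delta})/r^2$ at $r\ne0$, and
$\sigma^2/2$ at $r=0$. It has no zeros, so Wiener's Tauberian theorem gives
$f_\infty=2/\sigma^2$ a.e. Since $\e^{-y}f_\infty(y)$ is monotone, this holds everywhere.
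Hence $f(z)\sim2L(z)/\sigma^2$, which is the claim.
\end{proof}

\section{Discussion and concluding remarks}\label{s:disc}
For $N=1$, stability is governed by logarithmic moments. Branching replaces them by a
single power moment, whose order is the first root of $m$, and the stability region
contains its boundary. Three questions are left open.
\begin{enumerate}
\item Theorem~\ref{T:main}(ii) does not cover the case in which (A) fails. If moreover
the $Y_i$ take both signs, the children with $V_i=1$ form a classical high-order Lindley
system. One expects the answer to combine the criterion of \cite{Bi,KKS} with the
behaviour of the multipliers near $1$.
\item When (B) fails, \eqref{S} is still sufficient, but by Remark~\ref{R:B} it need not
be necessary. An exact test would have to involve the Seneta--Heyde norming.
\item For signed multipliers, Theorem~\ref{T:signed} decides whether a stationary
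distribution exists. It does not say when the iterates converge to one.
\end{enumerate}

\end{document}
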